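\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opH}{\mathbf{H}}
\newcommand{\opL}{\mathbf{L}}
\newcommand{\opJ}{\mathbf{J}}
\newcommand{\opP}{\mathbf{P}}
\newcommand{\opG}{\mathbf{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title[Classification of multi-travelling waves]{Classification of multi-travelling waves for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
For the energy subcritical nonlinear Klein-Gordon equation in any dimension, we determine all the solutions that converge in the energy space to a given sum of non-degenerate bound states with distinct velocities. No rate of convergence is assumed. The convergence is necessarily exponential, and the solutions form a family whose number of parameters is the sum of the Morse indices. Degenerate bound states are covered under a decay condition on finitely many scalar products. This completes the existence theorem of C\^ote and Martel \cite{CM} and proves, for power nonlinearities, a conjecture of Friederich \cite{Fr}.
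\end{abstract}

\maketitle

\section{Introduction}

This paper is about the classification of multi-solitary waves of the equation
\begin{equation*}\label{NLKG}\tag{NLKG}
\partial_t^2u-\Delta u+u-f(u)=0,\qquad u(t,x)\in\R,\quad x\in\R^d,\quad d\ge1,
\end{equation*}
where $f(u)=|u|^{p-1}u$, $p>1$, and $p<\frac{d+2}{d-2}$ if $d\ge3$. We put
\[
F(u)=\frac{|u|^{p+1}}{p+1},\qquad p_0=\min(2,p),\qquad m_0=\frac2{p_0-1}.
\]
The scalar products of $L^2$ and $L^2\times L^2$ are written $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|$ is the norm of the energy space $H^1\times L^2$. By a solution we mean a pair $U=(u,\partial_tu)$ that is continuous in time with values in this space. The Cauchy problem is locally well-posed in that class, and the energy is conserved (Ginibre-Velo \cite{GV}). Two solutions that agree for large $t$ are identified.

\smallskip

A \emph{bound state} is a nonzero solution $q\in H^1(\R^d)$ of $-\Delta q+q-f(q)=0$. Its linearized operator $\opL=-\Delta+1-f'(q)$ has a finite number $\bar k\ge1$ of negative eigenvalues, counted with multiplicity (the Morse index), and a kernel of finite dimension $\bar\ell$. One says that $q$ is \emph{non-degenerate} if this kernel comes from rigid motions:
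\[
\ker\opL=\Span\{\partial_jq,\ (x_i\partial_j-x_j\partial_i)q\ :\ 1\le i,j\le d\}.
\]
The ground state is non-degenerate and has Morse index $1$ (Weinstein \cite{We}, Kwong \cite{Kw}). For $d=1$ it is the only bound state, up to sign and translation. For $d\ge2$ there are infinitely many others (see Berestycki-Lions \cite{BL} and the references in \cite{CM}), and Ao, Musso and Wei \cite{AMW} exhibited non-degenerate ones of arbitrarily large energy.

For a velocity $\beta\in\R^d$, $|\beta|<1$, and a function $h$ on $\R^d$, let
\begin{gather*}
\gamma=(1-|\beta|^2)^{-\frac12},\qquad \Lambda_\beta x=x+(\gamma-1)\frac{(\beta\cdot x)\beta}{|\beta|^2}\quad(\Lambda_0=\mathrm{Id}),\\
h_\beta=h\circ\Lambda_\beta,\qquad [h]_\beta=(h_\beta,-\beta\cdot\nabla h_\beta).
\end{gather*}
Throughout the paper, we fix $N\ge1$, bound states $q_1,\dots,q_N$ and pairwise distinct velocities $\beta_1,\dots,\beta_N$ with $|\beta_n|<1$. Each travelling wave
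\[
R_n(t,x)=[q_n]_{\beta_n}(x-\beta_nt)
\]
solves \eqref{NLKG}. We call $r_n$ its first component, and set $R=\sum_nR_n$, $r=\sum_nr_n$. A \emph{multi-travelling wave} is a solution such that
\begin{equation}\label{conv}
\lim_{t\to+\infty}\|U(t)-R(t)\|=0.
\end{equation}

\smallskip

One such solution, converging exponentially fast, was constructed by C\^ote and Mu\~noz \cite{CMu} for ground states, and by C\^ote and Martel \cite{CM} for arbitrary bound states. The next problem is to find all of them. For the generalized Korteweg-de Vries equations, it was solved by Martel \cite{Ma} and Combet \cite{Co}, with monotonicity formulas that are particular to these equations.

For \eqref{NLKG} with $N\ge2$ we know of two results, both for ground states. Friederich \cite{Fr} constructed an $N$-parameter family when $f$ is of class $C^2$ (so $d\le5$) and $0<|\beta_N|<\dots<|\beta_1|$. He proved that it contains every solution with $\|U(t)-R(t)\|=O(t^{-\alpha})$ for some $\alpha>3$. He conjectured that no rate is needed, and raised the question of excited states. Chen and Jendrej \cite{CJ} obtained the classification without any rate for $d=p=3$. Their proof uses Strichartz estimates with moving potentials, and the absence of gap eigenvalues and of a threshold resonance for $\opL$. For the energy critical wave equation in dimension $5$, Martel and Merle \cite{MM3} recently classified multi-solitons with collinear velocities under the rate $O(t^{-\alpha})$, $\alpha>\frac12$. The unconditional statement is left open there.

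\smallskip

We prove the classification \emph{with no rate of convergence, in every dimension, for every subcritical power and for all distinct velocities}. To state it, let $(\phi_{n,k})_{1\le k\le\bar k_n}$ and $(\phi^0_{n,\ell})_{1\le\ell\le\bar\ell_n}$ be orthonormal families such that
\[
\opL_n\phi_{n,k}=-\lambda_{n,k}^2\phi_{n,k},\quad\lambda_{n,k}>0,\qquad\opL_n\phi^0_{n,\ell}=0,
\]
where $\opL_n$ is the linearized operator of $q_n$. Let $I$ be the set of pairs $(n,k)$, so that $|I|=\sum_n\bar k_n$. Put $\nu_{n,k}=\lambda_{n,k}/\gamma_n$ and
\begin{align*}
y_{n,k}(t,x)&=e^{-\lambda_{n,k}\gamma_n(t-\beta_n\cdot x)}(\phi_{n,k})_{\beta_n}(x-\beta_nt),\\
\psi_{n,\ell}(t,x)&=(\phi^0_{n,\ell})_{\beta_n}(x-\beta_nt).
\end{align*}
The function $y_{n,k}$ solves the equation linearized at $r_n$, and has size $e^{-\nu_{n,k}t}$.

\begin{thm}\label{th:1}
Let $q_1,\dots,q_N$ be any bound states. There exist $\omega>0$ and a family $(U^A)_{A\in\R^I}$ of pairwise distinct solutions of \eqref{NLKG} with the following properties.

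{\rm(i)} For each $A$, one has $\|U^A(t)-R(t)\|\le e^{-\omega t}$ for $t$ large. If $A\ne A'$ and $\nu=\min\{\nu_{n,k}:A_{n,k}\ne A'_{n,k}\}$, then
\begin{equation}\label{diff}
\Big\|u^A(t)-u^{A'}(t)-\sum_{\nu_{n,k}=\nu}(A_{n,k}-A'_{n,k})y_{n,k}(t)\Big\|_{L^2}=o(e^{-\nu t}).
\end{equation}

{\rm(ii)} If $q_1,\dots,q_N$ are non-degenerate, every solution satisfying \eqref{conv} is one of the $U^A$.

{\rm(iii)} In general, a solution satisfying \eqref{conv} is one of the $U^A$ if and only if, for each $n$ such that $q_n$ is degenerate,
\begin{equation}\label{ker}
(u(t)-r_n(t),\psi_{n,\ell}(t))=o(t^{-m_0}),\qquad\ell=1,\dots,\bar\ell_n.
\end{equation}
\end{thm}

For ground states of any signs, (ii) is the conjecture of \cite{Fr} for power nonlinearities. For arbitrary bound states and $p\ge2$, (iii) shows that the rate $o(t^{-2})$ suffices. Nothing is assumed on the positive spectrum of $\opL_n$.

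The exponent $m_0$ is the decay rate for the model equation $\ddot b=b^{p_0}$. We do not know whether \eqref{ker} can fail for a solution of \eqref{NLKG} satisfying \eqref{conv}. For the damped equation, C\^ote and Yuan \cite{CY} showed that a degenerate state of a certain type would attract a solution at an algebraic rate.

In the non-degenerate case, the orientations and positions need not be assumed to converge. For $O\in SO(d)$, write $h^O=h\circ O^{-1}$.

\begin{thm}\label{th:2}
Let $q_1,\dots,q_N$ be non-degenerate. Let $U$ be a solution such that, for some functions $O_n(t)\in SO(d)$ and $x_n(t)\in\R^d$,
\begin{equation}\label{drift}
\lim_{t\to+\infty}\Big\|U(t)-\sum_{n=1}^N[q_n^{O_n(t)}]_{\beta_n}(\cdot-\beta_nt-x_n(t))\Big\|=0,\qquad x_n(t)=o(\log t).
\end{equation}
Then $U$ is one of the solutions of Theorem~\ref{th:1}, after each $q_n$ is replaced by its image under a fixed rigid motion.
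\end{thm}

For ground states and $d=p=3$, \cite{CJ} allows any drift that keeps the solitons apart, and also shows that the family is a Lipschitz manifold. We do not address these two refinements.

\smallskip

Both theorems reduce to two propositions. The first one is the main step.

\begin{prop}\label{pr:rig}
Let $U$ be a solution satisfying \eqref{drift}. For each $n$ such that $q_n$ is degenerate, assume that $O_n\equiv\mathrm{Id}$, $x_n\equiv0$ and that \eqref{ker} holds. Then, for some constant $O_n^\infty$, $x_n^\infty$ and some $\sigma>0$,
\[
\Big\|U(t)-\sum_{n=1}^N[q_n^{O_n^\infty}]_{\beta_n}(\cdot-\beta_nt-x_n^\infty)\Big\|=O(e^{-\sigma t}).
\]
\end{prop}

Let $\mathcal M$ be the set of solutions such that $\|U(t)-R(t)\|=O(e^{-\sigma t})$ for some $\sigma>0$. Let $\Sigma=\{\nu_{n,k}:(n,k)\in I\}$, and $\mathcal Y_\nu=\Span\{y_{n,k}:\nu_{n,k}=\nu\}$ for $\nu\in\Sigma$.

\begin{prop}\label{pr:exp}
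{\rm(i)} For $U\in\mathcal M$, $\nu\in\Sigma$ and $y\in\mathcal Y_\nu$, there exists $U'\in\mathcal M$ such that
\begin{equation}\label{step}
\|u'(t)-u(t)-y(t)\|_{L^2}=o(e^{-\nu t}).
\end{equation}

{\rm(ii)} If $U,U'\in\mathcal M$ are distinct, then \eqref{step} holds for some $\nu\in\Sigma$ and $y\in\mathcal Y_\nu\setminus\{0\}$.

{\rm(iii)} There exists $\omega>0$ such that each $U\in\mathcal M$ satisfies $\|U(t)-R(t)\|\le e^{-\omega t}$ for $t$ large.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{th:1} and~\ref{th:2}]
We parametrize $\mathcal M$ by induction, as in Combet \cite{Co}. Let $\nu_1<\dots<\nu_J$ be the elements of $\Sigma$. For large $t$, the $L^2$ norm of $\sum_{\nu_{n,k}=\nu_j}A_{n,k}y_{n,k}(t)$ is comparable to $e^{-\nu_jt}\sum_{\nu_{n,k}=\nu_j}|A_{n,k}|$. By \cite[Theorem~1]{CM}, $\mathcal M$ is not empty. Fix $U_0\in\mathcal M$, and fix a choice of $U'$ for each triple $(U,\nu,y)$ in Proposition~\ref{pr:exp}(i). Given $A$, let $U_j$ be the solution so associated with $(U_{j-1},\nu_j,\sum_{\nu_{n,k}=\nu_j}A_{n,k}y_{n,k})$, and let $U^A=U_J$. Then \eqref{diff} holds, and Theorem~\ref{th:1}(i) follows.

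Let $U\in\mathcal M$. Suppose that the $A_{n,k}$ with $\nu_{n,k}<\nu_j$ have been chosen so that $\|u-u_{j-1}\|_{L^2}=o(e^{-\nu_{j-1}t})$, with no condition if $j=1$. By Proposition~\ref{pr:exp}(ii), $\|u-u_{j-1}-y\|_{L^2}=o(e^{-\nu_jt})$ for some $y\in\mathcal Y_{\nu_j}$, possibly zero. Take the coordinates of $y$ as the next parameters. Then $\|u-u_j\|_{L^2}=o(e^{-\nu_jt})$. For $j=J$, Proposition~\ref{pr:exp}(ii) forces $U=U^A$. Hence $\mathcal M=\{U^A:A\in\R^I\}$.

Theorem~\ref{th:2} now follows from Proposition~\ref{pr:rig}. So do (ii) and (iii) of Theorem~\ref{th:1}: under \eqref{conv} the limiting waves in Proposition~\ref{pr:rig} must be the $R_n$, and \eqref{ker} clearly holds on $\mathcal M$.
\end{proof}

No dispersive estimate enters the proof of Proposition~\ref{pr:rig}. It rests on two facts about the remainder $V$ left after modulation.
\begin{enumerate}
\item A localized centre of energy turns the convergence of the positions into the integrability of $\|V(t)\|^2$ (Section~\ref{s:centre}).
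\item A localized dilation identity shows that $t\|V(t)\|^2$ is essentially nondecreasing, with no loss in the power of $t$ (Section~\ref{s:dil}).
\end{enumerate}
Since $1/t$ is not integrable, these facts leave room only for the finitely many hyperbolic and degenerate directions and for the tails of the solitons. The exponents match exactly, so any loss in (2) would break the argument.

The conservation laws involved are classical, see \cite{St}. Energy functionals in which the velocity is interpolated like $x/t$ between the solitons, and coercivity with a slowly decaying weight, come from Martel and Merle \cite{MM1}; see also \cite{Fr}, and \cite{Yu,MM2} for non-collinear velocities. The new points are the use of (1), and a lossless form of (2) in the energy space for arbitrary velocities.

\section{Spectral theory and weighted energies}

From now on $t$ is large. The constants $c,C>0$ do not depend on $t$ and may change from line to line. For $V=(v_1,v_2)$, we write $|V|_e^2=v_2^2+|\nabla v_1|^2+v_1^2$.

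\subsection{Spectral analysis of $\opJ\opH$}

Let $q$ be a bound state and $|\beta|<1$; we drop the index $n$. Since $f'(q)$ is H\"older continuous, standard elliptic theory gives $q\in C^3$ and $\phi_k,\phi^0_\ell\in C^2$. These functions and their derivatives up to these orders decay exponentially, and for $\phi_k$ any rate less than $(1+\lambda_k^2)^{1/2}$ is allowed. Set
\begin{gather*}
\opH=\begin{pmatrix}-\Delta+1-f'(q_\beta)&-\beta\cdot\nabla\\ \beta\cdot\nabla&1\end{pmatrix},\qquad\opJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\\
Y_k^\pm(x)=e^{\mp\gamma\lambda_k\beta\cdot x}\begin{pmatrix}\phi_k\\ \pm\gamma\lambda_k\phi_k-\gamma\beta\cdot\nabla\phi_k\end{pmatrix}(\Lambda_\beta x),\qquad Z_k^\pm=\mp\frac1{2\lambda_k}\opJ Y_k^\mp.
\end{gather*}
As $\gamma|\beta\cdot x|\le|\Lambda_\beta x|$, the functions $Y_k^\pm$, $Z_k^\pm$ and their gradients decay exponentially. We use the following results of \cite[Lemma~1 and Proposition~3]{CM}:
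\begin{gather}
\opJ\opH Y_k^\pm=\pm\nu_kY_k^\pm,\qquad\ker\opH=\{[\phi]_\beta:\phi\in\ker\opL\},\label{CM1}\\
\langle\opH V,V\rangle\ge c\|V\|^2-C\sum_{k,\pm}\langle V,\opH Y_k^\pm\rangle^2-C\sum_\ell\langle V,[\phi_\ell^0]_\beta\rangle^2.\label{CM2}
\end{gather}

\begin{lem}\label{le:spec}
{\rm(i)} One has $\langle\opJ\opH V,Z_k^\pm\rangle=\pm\nu_k\langle V,Z_k^\pm\rangle$. The $Z_k^\pm$ are orthogonal to $\ker\opH$, and
\[
\langle Y_k^\pm,Z_{k'}^\pm\rangle=\delta_{kk'},\qquad\langle Y_k^\mp,Z_{k'}^\pm\rangle=0.
\]

{\rm(ii)} For all $V\in H^1\times L^2$,
\[
\langle\opH V,V\rangle\ge c\|V\|^2-C\sum_{k,\pm}\langle V,Z_k^\pm\rangle^2-C\sum_\ell(v_1,(\phi_\ell^0)_\beta)^2.
\]
The constants are uniform when $q$ and its eigenfunctions are rotated.
\end{lem}

\begin{proof}
By \eqref{CM1}, $\opH Y_k^\mp=\pm\nu_k\opJ Y_k^\mp=-2\lambda_k\nu_kZ_k^\pm$. This gives the first identity. It follows that $Z_k^\pm$ is orthogonal to each eigenfunction of $\opJ\opH$ whose eigenvalue is not $\pm\nu_k$. If $\lambda_k=\lambda_{k'}$, then
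\[
\langle Y_k^+,\opJ Y_{k'}^-\rangle=-2\lambda_k\delta_{kk'}-2(\phi_k,\beta\cdot\nabla\phi_{k'}).
\]
The last term vanishes, because $2\beta\cdot\nabla\phi_{k'}=-(\opL+\lambda_k^2)((\beta\cdot x)\phi_{k'})$. This proves (i).

For (ii), write $V=V'+[\phi]_\beta$ with $\phi\in\ker\opL$ and $V'$ orthogonal to $\ker\opH$. Neither $\langle\opH V,V\rangle$ nor $\langle V,Z_k^\pm\rangle$ depends on $\phi$. Apply \eqref{CM2} to $V'$ and use $\|[\phi]_\beta\|\lesssim\|V'\|+\sum_\ell|(v_1,(\phi_\ell^0)_\beta)|$. The quadratic forms depend continuously on the rotation and $SO(d)$ is compact, whence the uniformity.
\end{proof}

\subsection{Sums of decoupled bound states}\label{s:sums}

Fix $\bar\beta<1$ and $\delta>0$ such that the closed balls $\bar B(\beta_n,2\delta)$ are disjoint and contained in $B(0,\bar\beta)$. Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $B(0,1)$ and $\chi=0$ outside $B(0,2)$. Put
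\[
\tx_n=x-\beta_nt,\qquad\chi_n=\chi\Big(\frac{\tx_n}{\delta t}\Big),\qquad\nu_*=\min\Sigma.
\]

In the rest of this section and in Section~\ref{s:rig}, the waves carry parameters $O_n(t)\in SO(d)$ and $x_n(t)$, with $|x_n(t)|\le\log t$. Thus
\[
R_n=[q_n^{O_n}]_{\beta_n}(\tx_n-x_n),\qquad\Psi_{n,\ell}=[(\phi_{n,\ell}^0)^{O_n}]_{\beta_n}(\tx_n-x_n),
\]
with first components $r_n$ and $\psi_{n,\ell}$. Likewise, $\opH_n$, $Y_{n,k}^\pm$, $Z_{n,k}^\pm$ are built from $q_n^{O_n}$, $\phi_{n,k}^{O_n}$, $\beta_n$ and then translated by $\beta_nt+x_n$. Let $\mathcal V=\sum_nf'(r_n)$.

By exponential decay, there exists $\omega_1>0$ with the following properties. Take two of the functions $R_n$, $\Psi_{n,\ell}$, $Y_{n,k}^\pm$, $Z_{n,k}^\pm$, their gradients and $f'(r_n)$, with different values of $n$. Then their product is $O(e^{-\omega_1t})$ in $L^1\cap L^\infty$. Moreover,
\begin{equation}\label{inter}
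\Big\|F(r)-\sum_nF(r_n)\Big\|_{L^1}+\Big\|f(r)-\sum_nf(r_n)\Big\|_{L^2}+\|f'(r)-\mathcal V\|_{L^\infty}\lesssim e^{-\omega_1t}.
\end{equation}
Since $r$ is bounded, we also have, pointwise,
\begin{equation}\label{taylor}
|f'(r+v)-f'(r)|\lesssim|v|^{p_0-1}+|v|^{p-1}.
\end{equation}

Following \cite{CM}, we split off the kernel directions. With any $V\in H^1\times L^2$ we associate
\begin{equation}\label{dec}
a_{n,k}^\pm=\langle V,Z_{n,k}^\pm\rangle,\qquad b_{n,\ell}=\gamma_n(v_1,\psi_{n,\ell}),\qquad W=V-\sum_{n,\ell}b_{n,\ell}\Psi_{n,\ell}.
\end{equation}
Then $\|V\|$ is comparable to $\|W\|+|b|$, and $|a|\lesssim\|V\|$, where $a=(a^+,a^-)$. The map $V\mapsto v_2+\beta_n\cdot\nabla v_1$ vanishes on $R_n$ and on $\Psi_{n,\ell}$. Together with Lemma~\ref{le:spec}(i), this gives
\begin{gather}
|(w_1,\psi_{n,\ell})|+|\langle W,Z_{n,k}^\pm\rangle-a_{n,k}^\pm|\lesssim e^{-\omega_1t}\|V\|,\label{orth}\\
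|(v_2+\beta_n\cdot\nabla v_1,\psi_{n,\ell})|\lesssim\|W\|+e^{-\omega_1t}\|V\|.\label{bW}
\end{gather}

\subsection{A coercivity property}

The energy density of $U=(u_1,u_2)$ is $e(U)=\frac12|U|_e^2-F(u_1)$. For a vector field $X=(X^0,\vec X)$ with values in $\R\times\R^d$, define
\begin{align*}
E_X(U)&=\int X^0e(U)+u_2\,\vec X\cdot\nabla u_1,\\
Q_X(V)&=\int\tfrac12X^0\big(|V|_e^2-\mathcal Vv_1^2\big)+v_2\,\vec X\cdot\nabla v_1.
\end{align*}
The energy is $E=E_{(1,0)}$. Let $M_n=E(q_n,0)$. By the equation of $q_n$, the wave $R_n$ is a critical point of $E_{(1,\beta_n)}$. A change of variables and the Pohozaev identities $(\partial_iq_n,\partial_jq_n)=M_n\delta_{ij}$ give
\begin{equation}\label{mass}
E_{(1,\beta_n)}(R_n)=M_n/\gamma_n,\qquad E(R_n)=\gamma_nM_n.
\end{equation}

We work at two scales. Let $\mu\in\{\frac12,1\}$ and
\[
\rho=\delta t^\mu,\qquad B_n=\{x:|\tx_n|\le\rho\},\qquad\Omega=\R^d\setminus\bigcup_nB_n.
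\]
The symbol $\ve=\ve(t)$ stands for any function of the form $Ce^{-ct^\mu}$. In particular, it absorbs powers of $t$. We call a field $X(t,x)$ \emph{adapted} if it is uniformly bounded and $X=c_n(1,\beta_n)$ on each $B_n$, for some constants $c_n\ge0$. We call it \emph{timelike} if $X^0-|\vec X|\ge c>0$ for all $x$ and all large $t$.

\begin{lem}\label{le:coer}
Let $V\in H^1\times L^2$ be decomposed as in \eqref{dec}, and let $t$ be large.

{\rm(i)} If $X$ is adapted, then $Q_X(V)=Q_X(W)+O(\ve\|V\|^2)$. If also $\|V\|\le1$, then
\[
E_X(R+V)=\sum_n\frac{c_nM_n}{\gamma_n}+Q_X(W)+O(\|V\|^{p_0+1}+\ve).
\]

{\rm(ii)} Let $0\le\varphi\le1$ satisfy $\varphi=1$ for $|\tx_n|\le\rho/2$, $\varphi=0$ for $|\tx_n|\ge2\delta t$, and $|\nabla\varphi|\lesssim1/\rho$. Then, with $c$ independent of $\varphi$,
\[
Q_{\varphi^2(1,\beta_n)}(W)\ge c\int\varphi^2|W|_e^2-C|a|^2-\frac C\rho\|W\|^2-\ve\|V\|^2.
\]

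{\rm(iii)} If $X$ is adapted and timelike, then $Q_X(W)\ge c\|W\|^2-C|a|^2-\ve\|V\|^2$.
\end{lem}

\begin{proof}
(i) In any term that contains $R_n$ or $\Psi_{n,\ell}$, we may replace $X$ by $c_n(1,\beta_n)$, since these functions are of size $\ve$ outside $B_n$. The first claim then follows from $\opH_n\Psi_{n,\ell}=0$. Next, expand $E_X(R+V)$ to second order using \eqref{inter} and \eqref{taylor}. Up to $O(\ve)$, the constant term is given by \eqref{mass}, the linear term vanishes because $R_n$ is a critical point of $E_{(1,\beta_n)}$, and the quadratic term is $Q_X(V)$. The remainder is bounded by $C\int(|v_1|^{p_0+1}+|v_1|^{p+1})\lesssim\|V\|^{p_0+1}$.

(ii) We have
\begin{align*}
Q_{\varphi^2(1,\beta_n)}(W)&=\tfrac12\langle\opH_n(\varphi W),\varphi W\rangle+O(\rho^{-1}\|W\|^2),\\
\|\varphi W\|^2&=\int\varphi^2|W|_e^2+O(\rho^{-1}\|W\|^2).
\end{align*}
By \eqref{orth}, the quantities $\langle\varphi W,Z_{n,k}^\pm\rangle-a_{n,k}^\pm$ and $(\varphi w_1,\psi_{n,\ell})$ are $O(\ve\|V\|)$. Apply Lemma~\ref{le:spec}(ii) to $\varphi W$.

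(iii) With $\varphi_n=\chi(2\tx_n/\rho)$, write $X=\sum_nc_n\varphi_n^2(1,\beta_n)+X'$, where $X'=(1-\sum_n\varphi_n^2)X$. All the $c_n$ are positive. Since $\mathcal V=O(\ve)$ on the support of $X'$,
\[
Q_{X'}(W)\ge c\int\Big(1-\sum_n\varphi_n^2\Big)|W|_e^2-\ve\|W\|^2.
\]
Add the inequalities (ii) and absorb the terms $\rho^{-1}\|W\|^2$.
\end{proof}

\section{Proof of Proposition~\ref{pr:rig}}\label{s:rig}

Let $U$ be as in the proposition. We write $u_t=\partial_tu$, $e=e(U)$ and $\mathcal L=u_t^2-e$, so that
\begin{equation}\label{lag}
u_t^2=e+\mathcal L,\qquad u_t^2-|\nabla u|^2=2\mathcal L+u^2-2F(u).
\end{equation}
We use the classical identities
\begin{equation}\label{laws}
\begin{gathered}
\partial_te=\dv(u_t\nabla u),\qquad\partial_t(u_t\partial_ju)=\dv(\partial_ju\nabla u)+\partial_j\mathcal L,\\
\partial_t(uu_t)=\dv(u\nabla u)+2\mathcal L+(p-1)F(u).
\end{gathered}
\end{equation}
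By the usual regularization of the data and of $f$, they hold in the sense of distributions for solutions in the energy space. All the densities are continuous in time with values in $L^1$. By conservation of energy, \eqref{drift} and \eqref{mass},
\begin{equation}\label{Etot}
E(U(t))=\sum_n\gamma_nM_n.
\end{equation}

\subsection{Modulation}

We modulate the orientations and positions of the non-degenerate waves only. The velocities are kept fixed.

\begin{lem}\label{le:mod}
The functions $O_n$, $x_n$ in \eqref{drift} can be chosen of class $C^1$, and such that $V=U-R$, decomposed as in \eqref{dec}, satisfies
\begin{gather}
\|V(t)\|\to0,\qquad|b(t)|=o(t^{-m_0}),\label{mod1}\\
|\dot O_n|+|\dot x_n|+|\dot b|\lesssim\|W\|+e^{-ct},\label{mod2}\\
|\dot a_{n,k}^\pm\mp\nu_{n,k}a_{n,k}^\pm|\lesssim\|V\|^{p_0}+e^{-ct}.\label{mod3}
\end{gather}
\end{lem}

\begin{proof}
If $q_n$ is degenerate, keep $O_n=\mathrm{Id}$ and $x_n=0$. The bound on $b_{n,\ell}$ then follows from \eqref{ker}.

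Let $q_n$ be non-degenerate, and let $\mathcal O_n\subset L^2$ be its orbit under rigid motions. The map $(O,x_0)\mapsto q_n^O(\cdot-x_0)$ is $C^2$, has constant rank, and tends weakly to $0$ as $|x_0|\to\infty$. Hence $\mathcal O_n$ is an embedded $C^2$ submanifold. At each point, its tangent space is the kernel of the corresponding linearized operator. The group acts transitively on $\mathcal O_n$ by isometries of $L^2$. Therefore the nearest point projection $\pi_n$ onto $\mathcal O_n$ is $C^1$, with bounded differential, on a tubular neighbourhood of uniform size.

The function $\tilde u_n(t,x)=(\chi_nu)(t,\beta_nt+\Lambda_{\beta_n}^{-1}x)$ is $C^1$ in $t$ with values in $L^2$, and its distance to $\mathcal O_n$ tends to $0$. We define the new parameters by
\[
\pi_n(\tilde u_n(t))=q_n^{O_n(t)}(\cdot-\Lambda_{\beta_n}x_n(t)).
\]
Here the path is lifted to a path $g(t)$ of rigid motions such that $g^{-1}\dot g$ stays in a fixed complement of the Lie algebra of the stabilizer of $q_n$. With $D_n=\partial_t+\beta_n\cdot\nabla$, this yields
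\begin{equation}\label{lift}
|\dot O_n|+|\dot x_n|\lesssim\|\partial_t\tilde u_n\|_{L^2}\lesssim\|D_n(\chi_nu)\|_{L^2}.
\end{equation}
The old and new profiles differ by $o(1)$ in $L^2$, hence in $H^2$ by interpolation, and the old and new $x_n$ differ by $O(1)$. Thus \eqref{drift} still holds. By definition of $\pi_n$, $(\chi_nu-r_n,\psi_{n,\ell})=0$, so $b_{n,\ell}=O(e^{-ct})$. This proves \eqref{mod1}.

Insert $U=R+\sum b_{n',\ell}\Psi_{n',\ell}+W$ in
\[
D_n(\chi_nu)=\chi_n(u_t+\beta_n\cdot\nabla u)+uD_n\chi_n.
\]
The functions $R_n$ and $\Psi_{n,\ell}$ do not contribute to the first term, and they are exponentially small on the support of $D_n\chi_n$. Those with $n'\ne n$ are exponentially small on the support of $\chi_n$. Hence \eqref{lift} gives \eqref{mod2} for $\dot O_n$ and $\dot x_n$.

For every $n$, the equation of $V$ can be written
\begin{gather*}
D_nV=\opJ\opH_nV+(0,g_n)-\sum_{n'}D_{n'}R_{n'},\\
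g_n=f(r+v_1)-\sum_{n'}f(r_{n'})-f'(r_n)v_1.
\end{gather*}
The $L^2$ norms of $D_nR_n$, $D_n\psi_{n,\ell}$ and $D_nZ_{n,k}^\pm$ are $O(|\dot O_n|+|\dot x_n|)$. Pairing the first component with $\psi_{n,\ell}$ and using \eqref{bW}, we get the bound on $\dot b$. Finally, pair the equation with $Z_{n,k}^\pm$ and use Lemma~\ref{le:spec}(i). The term $D_nR_n\in\ker\opH_n$ drops out. By \eqref{inter} and \eqref{taylor}, the contribution of $g_n$ is $O(\|V\|^{p_0}+e^{-ct})$. The remaining terms are $O(\|V\|^2+e^{-ct})$. This proves \eqref{mod3}.
\end{proof}

It follows from \eqref{mod3} that $\mathcal A=|a^+|^2-|a^-|^2$ satisfies
\begin{equation}\label{dA}
\dot{\mathcal A}\ge2\nu_*|a|^2-C\|V\|^{p_0+1}-\ve.
\end{equation}

\subsection{Slowly decaying weights}

Fix a smooth function $\varpi\ge1$ on $\R^d$ such that $\varpi(x)=1$ for $|x|\le1$ and $\varpi(x)=|x|$ for $|x|\ge2$. For $0<\eta<\frac12$, let
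\[
\varphi_n=\varpi(\tx_n/\rho)^{-\eta}\chi_n,\qquad\zeta_n=\varphi_n^2,\qquad\zeta=\sum_n\zeta_n,\qquad\kappa=2\eta(1-\mu).
\]
The $\zeta_n$ have disjoint supports, $0\le\zeta_n\le1$, and $\zeta_n=1$ on $B_n$. The derivatives of $\zeta_n$ are supported in $\{\rho\le|\tx_n|\le2\delta t\}$. Where $\chi_n\ne1$, we have $\varpi(\tx_n/\rho)^{-2\eta}\lesssim t^{-\kappa}$. Hence, writing $\partial$ for the space-time gradient,
\begin{equation}\label{zeta}
\begin{gathered}
|\tx_n||\partial\zeta_n|\le C(\eta\zeta_n+t^{-\kappa})\mathbf 1_\Omega,\qquad|\tx_n|\zeta_n\le Ct^{1-\kappa},\\
|\partial\varphi_n|+|\tx_n||\partial\nabla\zeta_n|\le C/\rho,
\end{gathered}
\end{equation}
with $C$ independent of $\eta$. Note also that $1/\rho\lesssim t^{-\kappa}$. The number $\eta$ is fixed, small enough for the next two lemmas.

\subsection{Centre of energy. An integral bound}\label{s:centre}

\begin{lem}\label{le:int}
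For $T_0$ large, $\mathcal J(t):=\int_{T_0}^t\|V\|^2=o(\log t)$. Consequently,
\begin{equation}\label{int}
\liminf_{t\to+\infty}t\|V(t)\|^2=0,\qquad\int_{T_0}^\infty\|V(t)\|^{p_0-1}\frac{dt}t<\infty.
\end{equation}
\end{lem}

\begin{proof}
Take $\mu=\frac12$, so that $\kappa=\eta>0$. Let
\[
\xi=\sum_n\gamma_n^2(\beta_n\cdot\tx_n)\zeta_n,\qquad\mathcal I=\int\xi e.
\]
By \eqref{laws}, $E(U)-\dot{\mathcal I}=E_X(U)$ with $X=(1-\partial_t\xi,\nabla\xi)$. Since $1+\gamma_n^2|\beta_n|^2=\gamma_n^2$, we obtain from \eqref{zeta}
\[
X=(1-\zeta)(1,0)+\sum_n\zeta_n\gamma_n^2(1,\beta_n)+O(\eta+t^{-\kappa})\mathbf 1_\Omega.
\]
Thus $X$ is adapted with $c_n=\gamma_n^2$, and it is timelike for $\eta$ small. By \eqref{Etot}, the constant term in Lemma~\ref{le:coer}(i) is exactly $E(U)$. Therefore
\[
-\dot{\mathcal I}\ge c\|W\|^2-C|a|^2-C\|V\|^{p_0+1}-\ve.
\]
We add a large multiple of \eqref{dA} and use $\|V\|\to0$ to get
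\[
\frac d{dt}(C_0\mathcal A-\mathcal I)\ge c\|V\|^2-C|b|^2-\ve.
\]
By \eqref{mod1}, $|b|^2$ is integrable and $\mathcal A$ is bounded. Moreover, $|\xi|\lesssim\min_n|\tx_n|$, $|\xi|\lesssim t^{1-\kappa}$, and
\[
|e|\lesssim\sum_n\exp(-c|\tx_n-x_n|)+|V|_e^2+|v_1|^{p+1}.
\]
Hence $|\mathcal I|\lesssim1+\sum_n|x_n|+t^{1-\kappa}\|V\|^2$. Integrating in time, we find
\[
\mathcal J(t)\le o(\log t)+Ct^{1-\kappa}\dot{\mathcal J}(t).
\]
As $\mathcal J$ is nondecreasing, averaging over $[t,2t]$ gives
\[
\mathcal J(t)\le o(\log t)+Ct^{-\kappa}\mathcal J(2t).
\]
Starting from $\mathcal J(t)\lesssim t$, finitely many iterations yield $\mathcal J(t)=o(\log t)$.

The first part of \eqref{int} follows at once. For the second part, H\"older's inequality bounds the integral over $[T,2T]$ by $C(T^{-1}\log T)^{(p_0-1)/2}$, which is summable over dyadic $T$.
\end{proof}

\subsection{Dilation. A monotonicity formula}\label{s:dil}

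\begin{lem}\label{le:dil}
Let $\mu\in\{\frac12,1\}$. There exist a $C^1$ function $\mathcal D(t)$ and a continuous function $h(t)$ such that, for $t$ large,
\begin{gather}
|\mathcal D|\le Ct\|V\|^2+\ve,\qquad\|W\|^2\le\frac{C_1}t\mathcal D+C\big(|a|^2+|b|^{p_0+1}\big)+\ve,\label{D1}\\
\dot{\mathcal D}\ge-h\mathcal D-C|b|^{p_0+1}-\ve,\qquad0\le h\le\frac Ct\big(t^{-\kappa}+\|V\|^{p_0-1}\big).\label{D2}
\end{gather}
\end{lem}

\begin{proof}
\emph{Choice of the vector field.} The dilation field $(t,x)$ must be modified twice: near and outside the light cone, to make it timelike, and near the solitons, to make it adapted.

Let $s_0=1-\bar\beta^2$. Let $G$ be a smooth convex function on $\R$, constant on $(-\infty,s_0/2]$, with $G(s)=s$ for $s\ge s_0$. Then
\[
0\le G'\le1,\qquad G(s)\ge\max(s,s_0/2),\qquad G-sG'\ge0.
\]
From now on, $G$ and its derivatives are evaluated at $s=1-|x|^2/t^2$. Set $\Phi=\frac12t^2G$ and
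\begin{gather*}
K_0=(\partial_t\Phi,-\nabla\Phi)=G'\cdot(t,x)+(G-sG')\cdot(t,0),\\
K_n=(0,-\zeta_n\tx_n),\qquad K=K_0+\sum_{n=1}^NK_n.
\end{gather*}
For $|x|\le\bar\beta t$, we have $G'=1$ and
\[
\frac Kt=\Big(1,\ (1-\zeta)\frac xt+\sum_n\zeta_n\beta_n\Big).
\]
For $|x|\ge\bar\beta t$, we have $K=K_0$. Where $G'\ne0$, one has $1-|x|/t\ge s/2>0$, so that everywhere
\[
t^{-1}\big(K_0^0-|\vec K_0|\big)\ge G-\tfrac12sG'\ge\tfrac12G\ge\tfrac14s_0.
\]
Hence $K/t$ is timelike, and it is adapted with $c_n=1$. Next, let
\[
\theta=\tfrac12\big(\partial_tK^0+\dv\vec K-2G'+\zeta\big).
\]
On $B_n$, we have $K=t(1,\beta_n)$ and $G'=\zeta=1$, so $\theta=0$. The contributions of $K_0$ and $G'$ to $\theta$ are smooth functions of $x/t$, constant for $|x|\ge t$. By \eqref{zeta}, it follows that $|\theta|\lesssim\mathbf 1_\Omega$ and $|\partial\theta|\lesssim\rho^{-1}\mathbf 1_\Omega$. Define
\[
\mathcal D_0=E_K(U)+\int\theta uu_t-t\sum_n\frac{M_n}{\gamma_n}.
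\]
On $\Omega$, the solution is close to $W$:
\begin{equation}\label{out}
\int_\Omega|U-W|_e^2+|u-w_1|^{p+1}\le\ve.
\end{equation}
Thus Lemma~\ref{le:coer}(i) gives
\[
\mathcal D_0=t\,Q_{K/t}(W)+O\big(t\|V\|^{p_0+1}+\|W\|^2+\ve\big).
\]
We also have
\begin{equation}\label{cubic}
\|V\|^{p_0+1}\lesssim\|V\|^{p_0-1}\|W\|^2+|b|^{p_0+1}.
\end{equation}
By Lemma~\ref{le:coer}(iii), $\mathcal D_0$ therefore satisfies \eqref{D1}.

\smallskip

\emph{Variation of $\mathcal D_0$.} By \eqref{laws} and \eqref{lag},
\[
\frac d{dt}E_K(U)=\int\Pi_K-(\partial_tK^0+\dv\vec K)\mathcal L,
\]
where the expression
\[
\Pi_K=(\partial_tK^0)u_t^2+u_t(\partial_t\vec K-\nabla K^0)\cdot\nabla u-\sum_{i,j=1}^d(\partial_iK^j)\partial_iu\,\partial_ju
\]
is linear in $K$. For $K_0$, it is the Hessian of $\Phi$ evaluated on the vector $(u_t,-\nabla u)$. Write $\Phi=\Phi_2G(\Phi_1/\Phi_2)$ with $\Phi_1=\frac12(t^2-|x|^2)$ and $\Phi_2=\frac12t^2$. Then
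\[
\partial^2\Phi=G'\,\partial^2\Phi_1+(G-sG')\,\partial^2\Phi_2+\Phi_2G''\,\partial s\otimes\partial s.
\]
The last two terms are nonnegative quadratic forms. Hence
\[
\Pi_{K_0}\ge G'\cdot(u_t^2-|\nabla u|^2).
\]
For $n\ge1$, we have
\[
\Pi_{K_n}=\zeta_n\big(u_t\,\beta_n\cdot\nabla u+|\nabla u|^2\big)+O\big(|\tx_n||\partial\zeta_n||U|_e^2\big).
\]
Summing and using \eqref{zeta}, we get
\begin{align*}
\Pi_K&\ge(G'-\zeta)(u_t^2-|\nabla u|^2)+\sum_n\zeta_n\big(u_t^2+u_t\,\beta_n\cdot\nabla u\big)\\
&\quad-C(\eta\zeta+t^{-\kappa})\mathbf 1_\Omega|U|_e^2.
\end{align*}
Now substitute \eqref{lag} in the first line. The total coefficient of $\mathcal L$ in the resulting lower bound for $\frac d{dt}E_K(U)$ is
\[
2(G'-\zeta)+\zeta-\partial_tK^0-\dv\vec K=-2\theta.
\]
By \eqref{laws}, it is cancelled by the derivative of $\int\theta uu_t$. We are left with
\begin{align*}
\dot{\mathcal D}_0&\ge\sum_n\Big(E_{\zeta_n(1,\beta_n)}(U)-\frac{M_n}{\gamma_n}\Big)-C\int_\Omega(\eta\zeta+t^{-\kappa})|U|_e^2\\
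&\quad+\int(G'-\zeta)(u^2-2F(u))+(p-1)\theta F(u)+u(u_t\partial_t\theta-\nabla u\cdot\nabla\theta).
\end{align*}
We have $0\le G'-\zeta\le\mathbf 1_\Omega$. By \eqref{out}, the second line is thus bounded below by $-C\|W\|^{p+1}-C\rho^{-1}\|W\|^2-\ve$. By Lemma~\ref{le:coer}(i)--(ii) and \eqref{out}, the first line is bounded below by
\[
(c-C\eta)\int\zeta|W|_e^2-C\big(|a|^2+t^{-\kappa}\|W\|^2+\|V\|^{p_0+1}\big)-\ve.
\]
The constants in $c-C\eta$ do not depend on $\eta$. For $\eta$ small, we conclude that
\[
\dot{\mathcal D}_0\ge-C\big(|a|^2+t^{-\kappa}\|W\|^2+\|V\|^{p_0+1}\big)-\ve.
\]

\smallskip

\emph{Correction by the hyperbolic directions.} Let $\mathcal D=\mathcal D_0+C_2\mathcal A$. For $t\ge C_2$, the function $\mathcal D$ satisfies \eqref{D1} with constants independent of $C_2$. By \eqref{dA} and \eqref{cubic},
\[
\dot{\mathcal D}\ge(2\nu_*C_2-C)|a|^2-\big(Ct^{-\kappa}+C'\|V\|^{p_0-1}\big)\|W\|^2-C'|b|^{p_0+1}-\ve,
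\]
where $C$ does not depend on $C_2$. Insert the bound \eqref{D1} for $\|W\|^2$. Since $\|V\|\to0$, the coefficient of $|a|^2$ is nonnegative if we take $C_2$ large and then $t$ large. This proves \eqref{D2}.
\end{proof}

\subsection{Conclusion: exponential convergence}

\begin{lem}\label{le:dec}
Let $\mu=\frac12$, or let $\mu=1$ and assume that $\|V(t)\|$ decays faster than every power of $t$. Then $\|V(t)\|\le Ce^{-ct^\mu}$.
\end{lem}

\begin{proof}
\emph{Estimate of $W$.} By \eqref{D2}, for $t\le S$,
\[
\mathcal D(t)\le e^{\int_t^Sh}\,\mathcal D(S)+\int_t^Se^{\int_t^{t'}h}\big(C|b(t')|^{p_0+1}+\ve(t')\big)\,dt'.
\]
If $\mu=\frac12$, then $h$ is integrable and $\mathcal D(S)\to0$ along a sequence $S\to\infty$, by \eqref{int} and \eqref{D1}. In this case we put $m_1=0$. If $\mu=1$, then $h\le m_1/t$ for some $m_1$, and $S^{m_1}\mathcal D(S)\to0$ by assumption. In both cases, \eqref{D1} gives
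\[
\|W(t)\|^2\lesssim|a(t)|^2+|b(t)|^{p_0+1}+\frac1t\int_t^\infty\Big(\frac{t'}t\Big)^{m_1}|b(t')|^{p_0+1}dt'+\ve(t).
\]
Let $m=\max(m_0,m_1)$. The quantity $\mathfrak b(T)=\sup_{t\ge T}t^m|b(t)|$ is finite, and $|b|^{p_0-1}=o(t^{-2})$ by \eqref{mod1}. Therefore, for $t\ge T$,
\begin{equation}\label{Wab}
t^{m+1}\|W(t)\|\le Ct^{m+1}|a(t)|+o(1)\mathfrak b(T)+\ve(T).
\end{equation}
Here and below, $o(1)$ refers to $T\to\infty$.

\smallskip

\emph{A first bound on $a$.} Let $\tau$ be large and fixed. Integrating \eqref{mod3} on $[t,t+\tau]$ for $a^+$ and on $[t-\tau,t]$ for $a^-$, we get
\begin{equation}\label{duh}
|a(t)|\le\sup_{|t'-t|\le\tau}2e^{-\nu_*\tau}|a(t')|+C\sup_{|t'-t|\le\tau}\|V(t')\|^{p_0}+\ve(t).
\end{equation}
We use the following elementary fact twice. If $\mathfrak n$ and $g$ are finite, nonnegative and nonincreasing, then iteration from $T/2$ to $T$ shows that
\begin{equation}\label{iter}
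\mathfrak n(T+\tau)\le\tfrac12\mathfrak n(T)+g(T)\ \text{ for large }T\quad\Longrightarrow\quad\mathfrak n(T)\lesssim2^{-\frac T{2\tau}}+g(T/2).
\end{equation}
By \eqref{Wab}, $\|V\|\lesssim|a|+t^{-m}$. As $m(p_0-1)\ge2$, this gives $\|V\|^{p_0}\le o(1)|a|+Ct^{-m-2}$. By \eqref{duh}, we may apply \eqref{iter} to $\sup_{t\ge T}|a(t)|$ with $g(T)=CT^{-m-2}$. Thus $|a|=O(t^{-m-2})$. It follows that $\|V\|=O(t^{-m})$ and $\|V\|^{p_0-1}=O(t^{-2})$.

\smallskip

\emph{Closing the estimates.} The quantity
\[
\mathfrak n(T)=\mathfrak b(T)+\sup_{t\ge T}t^{m+1}|a(t)|
\]
is now known to be finite. By \eqref{Wab}, $t^m\|V(t)\|\le C\mathfrak n(T)+\ve(T)$ for $t\ge T$. Hence $t^{m+1}\|V(t)\|^{p_0}\le o(1)\mathfrak n(T)+\ve(T)$. By \eqref{duh} and then \eqref{Wab}, for $t\ge T+\tau$,
\[
t^{m+1}\big(|a(t)|+\|W(t)\|\big)\le\big(Ce^{-\nu_*\tau}+o(1)\big)\mathfrak n(T)+\ve(T),
\]
with $C$ independent of $\tau$. Integrating \eqref{mod2} on $[t,\infty)$ gives a bound of the same form for $t^m|b(t)|$. For $\tau$ large, we obtain $\mathfrak n(T+\tau)\le\frac12\mathfrak n(T)+\ve(T)$. By \eqref{iter}, $\mathfrak n(T)\le\ve(T)$, and the lemma follows from \eqref{Wab}.
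\end{proof}

Lemma~\ref{le:dec} with $\mu=\frac12$ gives $\|V(t)\|\lesssim e^{-c\sqrt t}$. We can then apply it with $\mu=1$, and get $\|V(t)\|\lesssim e^{-ct}$. By \eqref{mod2}, $O_n(t)$ and $x_n(t)$ converge exponentially fast. This proves Proposition~\ref{pr:rig}.

\section{Proof of Proposition~\ref{pr:exp}}

In this section $O_n=\mathrm{Id}$ and $x_n=0$. We write $\Box=\partial_t^2-\Delta$ and $\vec z=(z,\partial_tz)$. The function $u=r+v$ solves \eqref{NLKG} if and only if $\opP v=\mathcal N(v)$, where
\[
\opP=\Box+1-\mathcal V,\qquad\mathcal N(v)=f(r+v)-\sum_nf(r_n)-\mathcal Vv.
\]
We solve this equation by a fixed point argument with exponential weights, as was done for kinks in \cite{CJk}. To cover all $d$ and $p$, we use Kato's device \cite{Ka} of contracting for a weaker norm. Observe that
\begin{equation}\label{Py}
\vec y_{n,k}=e^{-\nu_{n,k}t}Y_{n,k}^-,\qquad\|\opP y_{n,k}\|_{L^2}\lesssim e^{-(\nu_{n,k}+\omega_1)t}.
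\end{equation}

\subsection{The linearized equation in the energy space}

Let $\opP z=h$, with $\vec z$ continuous in $H^1\times L^2$ and $h$ continuous in $L^2$. Decompose $V=\vec z$ as in \eqref{dec}. By Lemma~\ref{le:spec}(i) and \eqref{bW},
\begin{equation}\label{lin}
|\dot a_{n,k}^\pm\mp\nu_{n,k}a_{n,k}^\pm|\lesssim\|h\|_{L^2}+e^{-\omega_1t}\|\vec z\|,\qquad|\dot b|\lesssim\|W\|+e^{-\omega_1t}\|\vec z\|.
\end{equation}

\begin{lem}\label{le:en}
For each $\epsilon>0$, there exist $T_\epsilon$ and $C_\epsilon$ such that, for $T_\epsilon\le t\le S$,
\[
\|\vec z(t)\|^2\le C_\epsilon\Big(e^{\epsilon(S-t)}\|\vec z(S)\|^2+|a(t)|^2+\int_t^Se^{\epsilon(t'-t)}\big(|a|^2+\|h\|_{L^2}^2\big)(t')\,dt'\Big).
\]
\end{lem}

\begin{proof}
Take $\mu=1$ and $X=(1,\sum_n\chi_n\beta_n)$, as in \cite{CM}. This field is adapted and timelike, and $|\partial X|\lesssim1/t$. Integration by parts gives
\[
\frac d{dt}\int\tfrac12|\vec z|_e^2+z_t\,\vec X\cdot\nabla z=\int(\mathcal Vz+h)(z_t+\vec X\cdot\nabla z)+O\big(t^{-1}\|\vec z\|^2\big).
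\]
The change of variable $x\mapsto x+\beta_nt$ gives, without differentiating $f'$,
\[
\frac d{dt}\int\tfrac12f'(r_n)z^2=\int f'(r_n)z\,(z_t+\beta_n\cdot\nabla z).
\]
Since $f'(r_n)(\vec X-\beta_n)=O(e^{-ct})$, we obtain
\[
\Big|\frac d{dt}Q_X(\vec z)\Big|\lesssim t^{-1}\|\vec z\|^2+\|\vec z\|\|h\|_{L^2}.
\]
For $0<\tau<1$, let $\mathcal F=Q_X(\vec z)+\tau^2|b|^2$. By Lemma~\ref{le:coer} and \eqref{lin}, for $t$ large depending on $\tau$,
\begin{gather*}
c\big(\|W\|^2+\tau^2|b|^2\big)\le\mathcal F+C|a|^2,\\
|\dot{\mathcal F}|\le C\tau\big(\|W\|^2+\tau^2|b|^2\big)+C_\tau\|h\|_{L^2}^2,
\end{gather*}
with $c$ and $C$ independent of $\tau$. Choose $\tau$ so that $C\tau\le c\epsilon$. Then $\dot{\mathcal F}\ge-\epsilon\mathcal F-C_\epsilon(|a|^2+\|h\|_{L^2}^2)$, and we integrate on $[t,S]$.
\end{proof}

\begin{lem}\label{le:green}
Let $\sigma>0$, $\sigma\notin\Sigma$.

{\rm(i)} For $T$ large, there is a linear map $h\mapsto z$, defined when the right-hand side below is finite, such that $\opP z=h$ on $[T,\infty)$ and
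\[
\sup_{t\ge T}e^{\sigma t}\|\vec z(t)\|\le C\sup_{t\ge T}e^{\sigma t}\|h(t)\|_{L^2},
\]
with $C$ independent of $T$.

{\rm(ii)} Let $0<\sigma_0<\sigma\le\sigma_0+\omega_1$. If $\|\vec z\|=O(e^{-\sigma_0t})$ and $\|\opP z\|_{L^2}=O(e^{-\sigma t})$, then $\|\vec z-\vec y\|=O(e^{-\sigma t})$ for some $y\in\Span\{y_{n,k}:\sigma_0\le\nu_{n,k}<\sigma\}$.
\end{lem}

\begin{proof}
(i) For $S>T$, consider the solutions on $[T,S]$ such that $\vec z(S)$ belongs to the span of the $Y_{n,k}^\pm(S)$ and
\begin{equation}\label{BC}
a^+(S)=0,\qquad a_{n,k}^-(S)=0\ \text{ if }\nu_{n,k}<\sigma,\qquad a_{n,k}^-(T)=0\ \text{ if }\nu_{n,k}>\sigma.
\end{equation}
Let $|\cdot|_\sigma$ denote the supremum over $[T,S]$ of $e^{\sigma t}$ times the relevant norm. Integrating \eqref{lin} from the endpoint prescribed in \eqref{BC}, we get
\[
|a|_\sigma\lesssim|h|_\sigma+e^{-\omega_1T}|\vec z|_\sigma.
\]
By Lemma~\ref{le:spec}(i), $\|\vec z(S)\|\lesssim|a(S)|$. So Lemma~\ref{le:en} with $\epsilon=\sigma$ gives $|\vec z|_\sigma\lesssim|a|_\sigma+|h|_\sigma$. For $T$ large, we deduce $|\vec z|_\sigma\le C|h|_\sigma$, uniformly in $T$ and $S$.

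Now \eqref{BC} is a system of $2|I|$ affine equations for the $2|I|$ coordinates of $\vec z(S)$. By the estimate with $h=0$, its linear part is injective, so it has a solution. Let $S\to\infty$ along a sequence for which the data $\vec z(T)$ converge weakly. We obtain a solution on $[T,\infty)$ that satisfies the required bound and the last condition in \eqref{BC}. The same estimates with $S=\infty$ show that it is unique with these properties. Hence it depends linearly on $h$.

(ii) By \eqref{lin}, $\dot a_{n,k}^\pm\mp\nu_{n,k}a_{n,k}^\pm=O(e^{-\sigma t})$, while $a=O(e^{-\sigma_0t})$. Hence $a^+=O(e^{-\sigma t})$ and $a_{n,k}^-=A_{n,k}e^{-\nu_{n,k}t}+O(e^{-\sigma t})$, where we may take $A_{n,k}=0$ unless $\sigma_0\le\nu_{n,k}<\sigma$. Let $y=\sum A_{n,k}y_{n,k}$. By \eqref{Py} and Lemma~\ref{le:spec}(i), the source term and the coefficients $a$ of $z-y$ are $O(e^{-\sigma t})$. Apply Lemma~\ref{le:en} to $z-y$ with $\epsilon=\sigma_0$, and let $S\to\infty$.
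\end{proof}

\subsection{Strichartz norms and nonlinear estimates}

We only need estimates for the free equation on time intervals of length one. Let $\alpha=\frac{2(d+1)}{d-1}$ if $d\ge2$, and $\alpha=4$ if $d=1$. Let $\alpha'$ be the conjugate exponent and $\alpha^*=\frac\alpha{\alpha-2}$, so that $\frac1{\alpha'}=\frac1\alpha+\frac1{\alpha^*}$. Let $\bar\alpha=\frac{2(d+1)}{d-2}$ if $d\ge3$, and let $\bar\alpha$ be large and finite if $d\le2$. Since $p$ is subcritical,
\begin{equation}\label{sub}
(p-1)\alpha^*<\bar\alpha.
\end{equation}
On $[t,t+1]\times\R^d$, we use the norms
\begin{align*}
\|z\|_{\cS(t)}&=\|\vec z\|_{L^\infty(H^{1/2}\times H^{-1/2})}+\|z\|_{L^\alpha L^\alpha},\\
\|z\|_{\cT(t)}&=\|\vec z\|_{L^\infty(H^1\times L^2)}+\|z\|_{L^\alpha B^{1/2}_{\alpha,2}}+\|z\|_{L^{\bar\alpha}L^{\bar\alpha}},
\end{align*}
and the spaces $\cS'(t)=L^1L^2+L^{\alpha'}L^{\alpha'}$ and $\cT'(t)=L^1L^2+L^{\alpha'}B^{1/2}_{\alpha',2}$. The Strichartz estimates (see \cite{Str,GV,IMN}) read
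\begin{equation}\label{str}
\begin{aligned}
\|z\|_{\cS(t)}&\lesssim\|\vec z(t+1)\|_{H^{1/2}\times H^{-1/2}}+\|(\Box+1)z\|_{\cS'(t)},\\
\|z\|_{\cT(t)}&\lesssim\|\vec z(t+1)\|+\|(\Box+1)z\|_{\cT'(t)},
\end{aligned}
\end{equation}
and $\vec z$ is continuous in time in the corresponding space. For $d=1$, they follow from the Sobolev embeddings. By the Cauchy theory \cite{GV}, the $\cT(t)$ norm of a solution of \eqref{NLKG} is bounded in terms of $\sup_{[t,t+1]}\|U\|$.

For $\sigma>0$, let $\cS_\sigma$ be the space with norm $\sup_{t\ge T}e^{\sigma t}\|z\|_{\cS(t)}$. Define $\cS'_\sigma$, $\cT_\sigma$ and $\cT'_\sigma$ in the same way. For $h\in\cS'_\sigma$, let $\opG_0h$ be the unique solution of $(\Box+1)z=h$ that tends to $0$ in $H^{1/2}\times H^{-1/2}$. The free flow is unitary, so summing \eqref{str} shows that
\begin{equation}\label{G0}
\opG_0:\cS'_\sigma\to\cS_\sigma\quad\text{and}\quad\opG_0:\cT'_\sigma\to\cT_\sigma\quad\text{are bounded, uniformly in }T.
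\end{equation}

\begin{lem}\label{le:green2}
Let $\sigma>0$, $\sigma\notin\Sigma$.

{\rm(i)} For $T$ large, $\opP$ has a linear right inverse $\opG_\sigma:\cS'_\sigma\to\cS_\sigma$, bounded uniformly in $T$.

{\rm(ii)} Let $0<\sigma_0<\sigma\le\sigma_0+\omega_1$. If $z\in\cS_{\sigma_0}$ and $\opP z\in\cS'_\sigma$, then $z-y\in\cS_\sigma$ for some $y\in\Span\{y_{n,k}:\sigma_0\le\nu_{n,k}<\sigma\}$.
\end{lem}

\begin{proof}
Let $h\in\cS'_\sigma$ and write $z=\opG_0h+z_1$. The equation $\opP z=h$ becomes $\opP z_1=\mathcal V\opG_0h$, whose right-hand side is $O(e^{-\sigma t})$ in $L^2$. For (i), solve it by Lemma~\ref{le:green}(i). For (ii), note that $z_1=\opG_0(\mathcal Vz)\in\cT_{\sigma_0}$, and apply Lemma~\ref{le:green}(ii) to $z_1$. In both cases, \eqref{str} turns the energy bound into a bound in $\cS_\sigma$, since $\mathcal V$ is bounded.
\end{proof}

\begin{lem}\label{le:nl}
There exists $\vartheta\in(0,1)$, depending only on $d$ and $p$, with the following property. Suppose that $v$ and $v'$ have norm at most $M$ in $\cT(t)$, and at most $\epsilon\le1$ in $L^2([t,t+1]\times\R^d)$. Then
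\begin{align}
\|\mathcal N(v)-\mathcal N(v')\|_{\cS'(t)}&\le C_M(\epsilon^\vartheta+e^{-\omega_1t})\|v-v'\|_{\cS(t)},\label{nl1}\\
\|\mathcal N(v)\|_{\cT'(t)}&\le C_M(\epsilon^\vartheta+e^{-\omega_1t}).\label{nl2}
\end{align}
\end{lem}

\begin{proof}
Let $w=|v|+|v'|$. By \eqref{inter} and \eqref{taylor},
\[
|\mathcal N(v)-\mathcal N(v')|\lesssim(e^{-\omega_1t}+w^{p_0-1}+w^{p-1})|v-v'|.
\]
The subset $\mathcal E=\{w>\epsilon^{1/2}\}$ of $[t,t+1]\times\R^d$ has measure at most $4\epsilon$. Outside $\mathcal E$, the first factor is $O(e^{-\omega_1t}+\epsilon^{(p_0-1)/2})$, and we use the norm $L^1L^2$. On $\mathcal E$, we use the norm $L^{\alpha'}L^{\alpha'}$ and the bound
\begin{equation}\label{pot}
\|(1+w^{p-1})\mathbf 1_{\mathcal E}\|_{L^{\alpha^*}L^{\alpha^*}}\lesssim|\mathcal E|^{\frac1{\alpha^*}}+M^{p-1}|\mathcal E|^{\frac1{\alpha^*}-\frac{p-1}{\bar\alpha}}.
\end{equation}
The last exponent is positive by \eqref{sub}. This proves \eqref{nl1}.

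Let $M_0=1+\sup|r|$. Let $f_1$ be the continuous function that equals $f$ on $[-M_0,M_0]$ and is constant on each side, and let $f_2=f-f_1$. Since $f_1$ is Lipschitz and $f_1(r)=f(r)$,
\[
\|\mathcal N(v)-f_2(r+v)\|_{L^1L^2}\lesssim\epsilon+e^{-\omega_1t}.
\]
Next, $f_2(0)=0$ and $|f_2(u)-f_2(u')|\le(g(u)+g(u'))|u-u'|$, where $g(u)=p|u|^{p-1}\mathbf 1_{|u|>M_0}$. Recall that the norm of $B^{1/2}_{s,2}$ is equivalent to
\[
\|u\|_{L^s}+\Big(\int\|u(\cdot+x')-u\|_{L^s}^2\frac{dx'}{|x'|^{d+1}}\Big)^{1/2}.
\]
H\"older's inequality in $x$ and then in $t$ therefore gives
\[
\|f_2(r+v)\|_{L^{\alpha'}B^{1/2}_{\alpha',2}}\lesssim\|g(r+v)\|_{L^{\alpha^*}L^{\alpha^*}}\|r+v\|_{L^\alpha B^{1/2}_{\alpha,2}}.
\]
Finally, $g(r+v)\lesssim|v|^{p-1}\mathbf 1_{|v|>1}\le w^{p-1}\mathbf 1_{\mathcal E}$. So \eqref{nl2} follows from \eqref{pot}.
\end{proof}

Let $U\in\mathcal M$ and $v=u-r$. Then $\|v\|_{\cT(t)}$ is bounded, and $v=\opG_0(\mathcal Vv+\mathcal N(v))$. By \eqref{nl2} and \eqref{G0},
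\begin{equation}\label{up}
\|v(t)\|_{L^2}=O(e^{-\sigma_0t})\quad\Longrightarrow\quad v\in\cT_{\omega'}\subset\cS_{\omega'},\quad\text{where }\omega'=\min(\vartheta\sigma_0,\omega_1).
\end{equation}

\subsection{Conclusion: fixed point argument}

\emph{Proof of} (i). Let $v=u-r$. Choose $\sigma_0\in(0,\nu]$ such that $\|v(t)\|_{L^2}=O(e^{-\sigma_0t})$, let $\omega'$ be as in \eqref{up}, and fix $\sigma\in(\nu,\nu+\omega')\setminus\Sigma$. The set
\[
\mathcal K=\Big\{z:\ \|z\|_{\cS_\sigma}\le1,\ \sup_{t\ge T}\|z\|_{\cT(t)}\le1\Big\}
\]
is complete for the distance of $\cS_\sigma$, by lower semicontinuity of the norms $\cT(t)$. For $z\in\mathcal K$, let
\[
\Gamma z=\opG_\sigma\big(\mathcal N(v+y+z)-\mathcal N(v)-\opP y\big).
\]
Lemma~\ref{le:nl} applies with $\epsilon=Ce^{-\sigma_0t}$ and with $M$ independent of $T$. By \eqref{nl1} and \eqref{Py}, for $z,z'\in\mathcal K$,
\[
\|\Gamma z\|_{\cS_\sigma}\le Ce^{-(\nu+\omega'-\sigma)T},\qquad\|\Gamma z-\Gamma z'\|_{\cS_\sigma}\le Ce^{-\omega'T}\|z-z'\|_{\cS_\sigma}.
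\]
Moreover,
\[
\Gamma z=\opG_0\big(\mathcal V\,\Gamma z+\mathcal N(v+y+z)-\mathcal N(v)-\opP y\big),
\]
so \eqref{nl2} and \eqref{G0} give $\|\Gamma z\|_{\cT(t)}\le Ce^{-\omega't}$. None of these constants depends on $T$. For $T$ large, $\Gamma$ is thus a contraction of $\mathcal K$, and its fixed point $z$ lies in $\cS_\sigma\cap\cT_{\omega'}$. The function $u'=u+y+z$ solves \eqref{NLKG}, $U'$ belongs to $\mathcal M$, and \eqref{step} holds.

\smallskip

\emph{Proof of} (ii). Let $z=u'-u$. By \eqref{up}, $\sigma^*=\sup\{\sigma:z\in\cS_\sigma\}$ is positive. By \eqref{nl1}, for some $\omega'\in(0,\omega_1]$,
\begin{equation}\label{Pz}
\|\opP z\|_{\cS'(t)}\lesssim e^{-\omega't}\|z\|_{\cS(t)}.
\end{equation}
Since $\mathcal V$ is bounded, the first estimate in \eqref{str} remains true with $\opP$ in place of $\Box+1$, as one sees by subdividing $[t,t+1]$. With \eqref{Pz}, it gives $\|z\|_{\cS(t)}\le C\|z\|_{\cS(t+1)}$ for $t$ large. As $z$ does not vanish identically for large times, $\sigma^*$ is finite.

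Choose $0<\sigma_0<\sigma^*<\sigma\le\sigma_0+\omega'$ such that $[\sigma_0,\sigma]\cap\Sigma\subset\{\sigma^*\}$. Then $z\in\cS_{\sigma_0}$, and $\opP z\in\cS'_\sigma$ by \eqref{Pz}. Lemma~\ref{le:green2}(ii) provides $y$ such that $z-y\in\cS_\sigma$. Since $z\notin\cS_\sigma$, we have $y\ne0$. Hence $\nu=\sigma^*$ belongs to $\Sigma$, $y\in\mathcal Y_\nu\setminus\{0\}$, and \eqref{step} holds.

\smallskip

\emph{Proof of} (iii). Fix $U_0\in\mathcal M$, and $\sigma_0\in(0,\nu_*]$ such that $\|u_0-r\|_{L^2}=O(e^{-\sigma_0t})$. By (ii), every $U\in\mathcal M$ satisfies $\|u-r\|_{L^2}=O(e^{-\sigma_0t})$. By \eqref{up}, any positive $\omega<\min(\vartheta\sigma_0,\omega_1)$ has the required property. \qed

\end{document}
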